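\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem*{thn}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}

\title[Mapping class groups are not Busemann]{Mapping class groups are not Busemann, and $\ell^1$ rigidity for CUB spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.85\textwidth}
\textsc{Abstract.} We study geometric actions of mapping class groups on CUB spaces, and more generally on proper metric spaces with an invariant conical bicombing. In genus $g\geq 3$, we prove that no finite index subgroup acts geometrically on a Busemann-convex space.

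In genus $g \geq 4$, we show that for every such action the translation length of multitwists along a nonseparating multicurve is an $\ell^1$ norm. Hence the space has combinatorial dimension at least $2^{g-1}$. Both results come from a rigidity theorem for centralizers, which replaces the CAT(0) splitting theorem.
\end{minipage}
\end{center}

\section*{Introduction}

Mapping class groups share many properties with nonpositively curved groups, and it is an old problem to decide which kind of nonpositive curvature they actually have. For the strongest notion, the answer is known.

\begin{thn}[{\cite{KL}, see also \cite[Theorem~II.7.26]{BH} and \cite{Bri}}]
The mapping class group of a surface of genus at least $3$ has no geometric action on a CAT(0) space.
\end{thn}

On the other hand, mapping class groups are semihyperbolic \cite{DuMS,HHP1}, and they act properly and coboundedly on injective metric spaces \cite{HHP1}. These injective spaces are not claimed to be locally compact.

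Between these results lie Busemann-convex spaces, and the CUB spaces of Haettel \cite{Hae}, which are the spaces with a unique convex geodesic bicombing. Groups acting geometrically on CUB spaces include CAT(0) groups, hyperbolic groups and braid groups, and the link conditions of \cite{Hae} provide many more. Mapping class groups are singled out in \cite[Section~2]{Hae} as a family for which only the weaker, cobounded statement is available.

The CAT(0) obstruction is that a Dehn twist would virtually split off from its centralizer, which it does not do. The splitting uses the smoothness of the Euclidean norm, and smoothness is also behind the obstruction to strongly bolic metrics in \cite{HHP2}. In a Busemann-convex space, the norm of a flat may have a corner in the direction of a Dehn twist, and then these arguments give nothing. We show that such corners must occur, and that they determine the norm. Here is a loose form of our results. The precise statements are in Section~\ref{sec:statements}.

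\begin{thn}
Mapping class groups of genus at least $3$ have no geometric action on a Busemann-convex space. In genus at least $4$, for any geometric action on a CUB space, the Dehn twists along a cut system span a flat whose norm is $\ell^1$.
\end{thn}

We know of no earlier obstruction for Busemann-convex spaces. We do not decide whether mapping class groups act geometrically on some CUB space. What we prove is that the uniquely geodesic case is impossible, and that on these flats only one geometry remains. It agrees with the median structure of asymptotic cones \cite{BDS}.

The main tool concerns a free abelian subgroup $Z$ whose centralizer has a Morse element modulo $Z$. For an abelian group $A\supset Z$, we slice the dual unit ball of the translation length by fixing the restriction to $Z$. We prove that all slices have homothetic difference bodies, and that a slice can collapse only when a character of $Z$ extends to the centralizer. For Dehn twists no slice collapses, and elementary convex geometry then shows that the dual ball is a cube.

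Several ideas have ancestors. Averaging over an abelian group with barycenters comes from the flat torus theorem of Descombes and Lang \cite{DL2}. The relation between conical bicombings and the Wasserstein space is developed in \cite{Des,Bas}. The use of a rank one element to show that two metrics with the same geodesics are proportional is in the spirit of \cite{BMS}. The last step recalls Bohnenblust's characterization of $\ell^p$ norms \cite{Boh}, though we do not use it.

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:statements} contains the statements. In Section~\ref{sec:model} we replace the space by a convex subset of a Banach space. In Section~\ref{sec:proof} we prove the rigidity theorem for centralizers, and in Section~\ref{sec:applications} we apply it to mapping class groups.

\section{Bicombings and translation lengths}\label{sec:prelim}

An action is \emph{geometric} if it is a proper and cocompact action by isometries on a proper metric space. A \emph{conical bicombing} on $X$ assigns to each pair $x,y$ a constant speed geodesic $\sigma_{xy}:[0,1]\to X$ from $x$ to $y$, such that $\sigma_{yx}(t)=\sigma_{xy}(1-t)$ and
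$$d(\sigma_{xy}(t),\sigma_{x'y'}(t))\leq (1-t)d(x,x')+td(y,y').$$
It is \emph{convex} if moreover every subsegment of a chosen geodesic is a chosen geodesic. A geodesic space is \emph{Busemann-convex} if the distance between any two constant speed geodesics is a convex function. Such a space is uniquely geodesic.

Busemann-convex spaces and CUB spaces have a convex bicombing which, being unique, is invariant under all isometries. Injective spaces have an invariant conical bicombing \cite[Proposition~3.8]{Lan}.

\emph{Throughout the article, $\Gamma$ acts geometrically on $X$, preserving a conical bicombing, and $o\in X$ is a base point.} Then $\Gamma$ is semihyperbolic. So its finitely generated abelian subgroups are undistorted, and centralizers of finite subsets are finitely generated \cite[III.$\Gamma$.4]{BH}. The \emph{translation length} of $\gamma\in\Gamma$ is
$$\|\gamma\|=\lim_{n\to\infty} \frac1n d(o,\gamma^no).$$
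If $A<\Gamma$ is free abelian of finite rank, it extends to a norm on $A_\R=A\otimes\R$. We use additive notation in $A_\R$.

We write $[x]$ for the Dirac mass at $x$, and $W_1$ for the Wasserstein distance. We will use the following two theorems.

\begin{thm}[{\cite[Section~2]{Des}, \cite[Section~3]{Bas}}]\label{thm:bar}
There is a $\Gamma$-equivariant map $\beta$ from finitely supported probability measures on $X$ to $X$, such that $\beta([x])=x$ and $d(\beta(\mu),\beta(\mu'))\leq W_1(\mu,\mu')$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.2]{DL2}}]\label{thm:flat}
If the bicombing is convex and $A<\Gamma$ is free abelian of finite rank, then $X$ contains an isometric copy of $(A_\R,\|\cdot\|)$ on which $A$ acts by translations.
\end{thm}

The next lemma is standard.

\begin{lem}\label{lem:displacement}
Let $F\subset\Gamma$ be finite and $r\geq0$. The centralizer of $F$ acts cocompactly on $\{x\in X \mid d(x,fx)\leq r \text{ for all } f\in F\}$.
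\end{lem}

\begin{proof}
Write a point of this closed set as $\gamma x_0$, with $x_0$ in a fixed compact set. By properness, the tuple $(\gamma^{-1}f\gamma)_{f\in F}$ takes finitely many values. Each value determines the right coset of $\gamma$ modulo the centralizer.
\end{proof}

An element $y$ of a finitely generated group $Q$ is \emph{Morse} if $j\mapsto y^j$ is a quasigeodesic, and every quasigeodesic with endpoints in $\langle y\rangle$ stays at bounded distance from $\langle y\rangle$. The bound may depend only on the quasigeodesic constants. By coarse connectedness, such a quasigeodesic from $y^i$ to $y^j$ passes uniformly close to each intermediate power of $y$. We also need the recurrence property of Morse elements.

\begin{thm}[{\cite[Proposition~3.24]{DMS}, \cite{ADT}}]\label{thm:recurrence}
Let $y\in Q$ be Morse. There is $\theta>0$ such that, for every $L$, there is $R$ with the following property. For $j\neq0$, any path from $1$ to $y^j$ of length at most $L|j|$ in the Cayley graph passes within distance $R$ of some $y^i$ with $\theta\leq i/j\leq 1-\theta$.
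\end{thm}

\section{Statements of the rigidity results}\label{sec:statements}

\subsection{Mapping class groups}

Let $S$ be a connected oriented surface of genus $g$, without boundary and with finitely many punctures. A multicurve is \emph{nonseparating} if its complement is connected, so it has at most $g$ components. If $\Gamma$ has finite index in $\Mod(S)$, we extend translation lengths to $\Mod(S)$ by $\|f\|=\|f^r\|/r$, where $r\geq 1$ and $f^r\in\Gamma$.

\begin{mthm}\label{thm:A}
If $g\geq3$, no finite index subgroup of $\Mod(S)$ acts geometrically on a Busemann-convex space.
\end{mthm}

\begin{mthm}\label{thm:B}
Assume that $g\geq4$, and that a finite index subgroup of $\Mod(S)$ acts geometrically on a space $X$, preserving a conical bicombing. If $T_1,\dots,T_m$ are the Dehn twists along the components of a nonseparating multicurve, then for all integers $n_1,\dots,n_m$,
$$\|T_1^{n_1}\cdots T_m^{n_m}\|=|n_1|\,\|T_1\|+\dots+|n_m|\,\|T_m\|.$$
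\end{mthm}

The \emph{combinatorial dimension} of a metric space is the supremum of the dimensions of the injective hulls of its finite subsets.

\begin{mcor}\label{cor:C}
Under the hypotheses of Theorem~\ref{thm:B}, the combinatorial dimension of $X$ is at least $2^{g-1}$. If $X$ is CUB, it contains an isometric copy of $(\R^g,\ell^1)$.
\end{mcor}

\subsection{Centralizers}

We return to a general group $\Gamma$. Let $Z<\Gamma$ be free abelian of finite rank, and let $C$ be its centralizer. Set $E=Z_\R$, and let $B\subset E^*$ be the dual unit ball of the translation length.

If $A$ is free abelian of finite rank and $Z\leq A\leq C$, define for $\lambda\in B$ and $x\in A_\R$
$$\ell_\lambda(x)=\inf_{u\in E}\big(\|x+u\|-\lambda(u)\big).$$
This function of $x$ is sublinear. A linear form $f$ satisfies $f\leq\ell_\lambda$ if and only if $f$ has norm at most $1$ and $f|_E=\lambda$. So $\ell_\lambda$ is the support function of the slice of the dual unit ball of $A_\R$ lying over $\lambda$. Note that $\ell_0$ is the quotient norm of $A_\R/E$, and that $\ell_\lambda(-x)=\ell_{-\lambda}(x)$.

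\begin{mthm}\label{thm:D}
Assume that $C/Z$ has finite center, and that $y\in C$ has a Morse image in $C/Z$. There is a concave even function $c:B\to[0,1]$, with $c(0)=1$, such that the following hold.
\begin{enumerate}
\item Let $Z\leq A\leq C$ be free abelian of finite rank, with $A\cap\langle y\rangle=\{1\}$. There is a map $L:A_\R\to E$ such that
$$\ell_\lambda(x)=c(\lambda)\,\ell_0(x)+\lambda(L(x))\qquad\text{for all }\lambda\in B,\ x\in A_\R.$$
\item If $c(\lambda)=0$, then $\lambda|_Z$ extends to a homomorphism $C\to\R$.
\end{enumerate}
\end{mthm}

For a CAT(0) space, $c(\lambda)=\sqrt{1-\|\lambda\|^2}$ vanishes on the boundary of $B$, and (2) is the usual virtual splitting. The map $L$ need not be linear. For instance, for the diagonal line in $(\R^n,\ell^\infty)$, the formula in (1) holds with $c=1$, and $L(x)$ is the average of the largest and smallest coordinates of $x$.

\section{A linear model for centralizers}\label{sec:model}

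In this section and the next, we work under the hypotheses of Theorem~\ref{thm:D}. The bicombing of $X$ need not be compatible with the action of $Z$, so we start by replacing $X$ with a better space.

\begin{pro}\label{pro:model}
There exist a Banach space $(V,|\cdot|)$ with an affine isometric action of $C$, an invariant closed convex subset $P$, a point $p_0\in P$ and a map $\Phi:P\to P$ with the following properties.
\begin{enumerate}
\item The normed space $E$ is a subspace of $V$, fixed pointwise by the linear part of the action. We have $P+E=P$, and each $z\in Z$ acts as the translation by $z$.
\item The difference $|hp_0-p_0|-d(o,ho)$ is bounded for $h\in C$.
\item The map $\Phi$ is $1$-Lipschitz, and it commutes with $C$ and with translations by $E$.
\item There is a compact set $\Omega\subset P$ containing $p_0$ such that $\Phi(P)\subset C\cdot\Omega$.
\end{enumerate}
\end{pro}

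\begin{proof}
Fix a basis $z_1,\dots,z_k$ of $Z$, let $r=\max_i d(o,z_io)$, and let
$$Y=\{x\in X\mid d(x,z_ix)\leq r\text{ for all }i\}.$$
By Lemma~\ref{lem:displacement}, $C$ acts cocompactly on $Y$. If $\mu$ is supported in $Y$, then $W_1(\mu,z_i\mu)\leq r$, so $\beta(\mu)\in Y$.

\emph{The Banach space.} Let $\|\cdot\|_W$ be the Kantorovich--Rubinstein norm on finitely supported signed measures of total mass $0$ on $Y$. Thus $\|\mu-\mu'\|_W=W_1(\mu,\mu')$. Let $\nu_J$ be the uniform probability measure on $\{z_1^{j_1}\cdots z_k^{j_k}\mid 0\leq j_i<J\}$. Fix a nonprincipal ultrafilter $\omega$, and set
$$|m|=\lim_{J\to\omega}\|\nu_J*m\|_W\leq\|m\|_W.$$
This is a $C$-invariant seminorm. Let $V$ be the associated Banach space. We identify measures of total mass $1$ with points of $V$ by subtracting $[o]$, which gives an affine isometric action of $C$. Let $P$ be the closure of the set of probability measures, and let $p_0=[o]$.

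For $z\in Z$ and $m$ of mass $0$, we have
$$\|\nu_J*(zm-m)\|_W\leq\|z\nu_J-\nu_J\|_{\ell^1}\|m\|_W\longrightarrow0.$$
So $Z$ acts on $V$ by translations. The translation vectors extend to a linear map $\iota:E\to V$. Its image is fixed by the linear part of $C$, because $Z$ is central in $C$. Every vector of $E$ is a convex combination of elements of $Z$, so $P+\iota(E)=P$.

\emph{A map back to $Y$.} For each $h$ in a finite generating set of $C$, the point $x_J=\beta(\nu_J*[o])$ satisfies $d(x_J,hx_J)\leq d(o,ho)$. The centralizer of $C$ in $\Gamma$ is the center of $C$, and it contains $Z$ with finite index. By Lemma~\ref{lem:displacement}, there are $w_J\in Z$ such that the sequence $w_Jx_J$ is bounded. Since $Y$ is proper, we may define
$$\beta'(\mu)=\lim_{J\to\omega}w_J\,\beta(\nu_J*\mu)\in Y.$$
This map is $C$-equivariant and $d(\beta'(\mu),\beta'(\mu'))\leq|\mu-\mu'|$. So it extends to a $1$-Lipschitz equivariant map $\beta':P\to Y$. In particular,
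$$d(o,ho)-2d(o,\beta'(p_0))\leq|hp_0-p_0|\leq d(o,ho),$$
which is (2). Applying this to the powers of $z\in Z$ gives $|\iota(z)|=\|z\|$. Hence $\iota$ is isometric, and (1) holds.

\emph{The map $\Phi$.} For $p\in P$, the map $u\mapsto[\beta'(p+u)]-u$ from $E$ to $P$ is continuous and $Z$-periodic. Define
$$\Phi(p)=\int_{E/Z}\big([\beta'(p+u)]-u\big)\,du,$$
where $du$ is the Haar probability measure. Property (3) is immediate.

Choose a compact set $Y_0$ with $C\cdot Y_0=Y$, and a compact fundamental domain $\Delta$ for $Z$ in $E$. If $\beta'(p)\in Y_0$ and $u\in\Delta$, then $\beta'(p+u)$ lies in a fixed compact set $Y_1\subset Y$. So $\Phi(p)$ lies in the closed convex hull of $\{[x]-u\mid x\in Y_1,\ u\in\Delta\}$, which is compact by Mazur's theorem. Adding $p_0$ to this set gives (4).
\end{proof}

For $\lambda\in B$ and $v\in V$, define
$$D_\lambda(v)=\inf_{u\in E}\big(|v+u|-\lambda(u)\big).$$
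The function $D_\lambda$ is sublinear and invariant under the linear part of $C$. It satisfies
$$|D_\lambda(v)|\leq|v|,\qquad D_\lambda(-v)=D_{-\lambda}(v),\qquad D_\lambda(v+u)=D_\lambda(v)+\lambda(u)\quad(u\in E).$$
By Proposition~\ref{pro:model}(3), we also have
\begin{equation}\label{eq:contract}
D_\lambda(\Phi(q)-\Phi(p))\leq D_\lambda(q-p)\qquad(p,q\in P).
\end{equation}

\begin{lem}\label{lem:stable}
Let $Z\leq A\leq C$ be free abelian of finite rank, and let $x\in A$. Then $\ell_\lambda(x)=\lim_n\frac1nD_\lambda(x^np_0-p_0)$.
\end{lem}

\begin{proof}
By subadditivity, the limit equals
$$\inf_{n\geq1}\frac1nD_\lambda(x^np_0-p_0)=\inf_{u\in E}\Big(\inf_{n\geq1}\frac1n|x^np_0+nu-p_0|-\lambda(u)\Big).$$
The inner infimum is the translation length of the isometry $p\mapsto xp+u$ of $P$. By Proposition~\ref{pro:model}(2), it equals $\|x+u\|$ when $u$ is rational. The same holds for all $u$ by continuity.
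\end{proof}

\section{Proof of the rigidity theorem for centralizers}\label{sec:proof}

\subsection{Common geodesics}

Call a function $F:V\to\R$ \emph{balanced} if it is a finite sum
$$F=\sum_it_iD_{\lambda_i},\qquad\text{where }t_i\geq0,\quad\sum_it_i=1,\quad\sum_it_i\lambda_i=0.$$
Such a function is sublinear and invariant under translation by $E$, so $|F|\leq D_0$. The seminorm $D_0$ is itself balanced.

Let $\cX=C\cdot\Omega$, with the pseudometric $\bar d(p,q)=D_0(q-p)$. For $p,q\in\cX$, consider the path in $\cX$
$$\gamma_{p,q}(t)=\Phi((1-t)p+tq),\qquad t\in[0,1].$$
Set $\kappa=2\sup_{p\in\cX}|\Phi(p)-p|$, which is finite.

\begin{lem}\label{lem:linear}
Let $F$ be balanced, let $p,q\in\cX$ and let $0\leq s\leq t\leq1$. Then
$$(t-s)F(q-p)-\kappa\leq F(\gamma_{p,q}(t)-\gamma_{p,q}(s))\leq(t-s)F(q-p).$$
\end{lem}

\begin{proof}
The upper bound follows from \eqref{eq:contract}. For the lower bound, note that $F(\Phi(q)-\Phi(p))\geq F(q-p)-\kappa$. Now use subadditivity, and the upper bound on the intervals $[0,s]$ and $[t,1]$.
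\end{proof}

Taking $F=D_0$, we see that the paths $\gamma_{p,q}$ are geodesics for $\bar d$ up to a uniform additive error. The group $Q=C/Z$ acts coboundedly on the metric quotient of $(\cX,\bar d)$. The action is metrically proper, by Proposition~\ref{pro:model}(2) and compactness of $E/Z$. By the \v{S}varc--Milnor argument, the orbit map from $Q$ is a quasi-isometry. Hence $\cA=\{y^jp_0\mid j\in\Z\}$ is a Morse quasigeodesic for $\bar d$, and $\ell_0(y)>0$.

\begin{lem}\label{lem:morse}
There are constants $M,M'$ such that the following hold, for all $p\in\cX$ and $j\in\Z$.
\begin{enumerate}
\item Any point of $\gamma_{y^jp_0,p}$ which is $\bar d$-closest to $p_0$ lies within distance $M$ of $\cA$.
\item If $\bar d(p,y^ip_0)\leq M$ and $ij\leq0$, then $\gamma_{y^jp_0,p}$ passes within distance $M'$ of $p_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q$ be a closest point. For $a$ on $\gamma_{p_0,q}$ and $b$ on $\gamma_{y^jp_0,p}$, we have
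$$\bar d(a,b)\geq\bar d(p_0,q)-\bar d(p_0,a)\geq\bar d(a,q)-O(1).$$
Hence $\bar d(a,q)+\bar d(q,b)\leq3\bar d(a,b)+O(1)$, with uniform constants. So the path which follows $\gamma_{p_0,q}$, and then goes back along $\gamma_{y^jp_0,p}$ from $q$, is a uniform quasigeodesic. Its endpoints are uniformly close to $\cA$, so the Morse property gives (1).

In (2), the path is a uniform quasigeodesic whose endpoints are close to points of $\cA$ on either side of $p_0$. So it passes uniformly close to $p_0$.
\end{proof}

\subsection{Proportionality}

For $F$ balanced and $h\in C$, write $\bar F(h)=\lim_n\frac1nF(h^np_0-p_0)$.

\begin{pro}\label{pro:proportional}
Let $A$ be as in Theorem~\ref{thm:D}(1), let $x\in A$, and let $F$ be balanced. Then
$$\bar F(x)=\frac{\bar F(y)}{\ell_0(y)}\,\ell_0(x).$$
\end{pro}

\begin{proof}
Let $\tau=\bar F(y)/\ell_0(y)$. For fixed $n\geq1$, the ratio
$$\tau_{n,k}=\frac{F(x^np_0-y^{-k}p_0)}{D_0(x^np_0-y^{-k}p_0)}\in[-1,1]$$
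tends to $\tau$ as $k\to\infty$. Choose $k=k(n)$ with $|\tau_{n,k}-\tau|\leq1/n$. Let $\gamma_n=\gamma_{y^{-k}p_0,\,x^np_0}$, and let $q_n$ be a point of $\gamma_n$ which is $\bar d$-closest to $p_0$. Then $\bar d(p_0,q_n)=O(n)$. Applying Lemma~\ref{lem:linear} to $F$ and to $D_0$ gives
$$\big|F(\gamma_n(1)-q_n)-\tau_{n,k}D_0(\gamma_n(1)-q_n)\big|\leq2\kappa.$$
The point $\gamma_n(1)$ is at bounded distance from $x^np_0$. So the proposition follows, after dividing by $n$, once we know that $\bar d(p_0,q_n)=o(n)$.

By Lemma~\ref{lem:morse}, $q_n$ is within distance $M$ of some $y^{j_n}p_0$. Assume that $|j_n|\geq\varepsilon n$ for some $\varepsilon>0$ and infinitely many $n$, and consider only these $n$. Go from $y^{j_n}p_0$ to $q_n$, follow $\gamma_n$ to its end, and return to $p_0$ through the points $x^np_0,x^{n-1}p_0,\dots,p_0$. This gives a path of length $O(n)=O(|j_n|)$ in the Cayley graph of $Q$. By Theorem~\ref{thm:recurrence}, it passes within bounded distance of some $y^{i_n}$ with $\theta\leq i_n/j_n\leq1-\theta$.

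Every point of $\gamma_n$ is at distance at least $|j_n|\ell_0(y)-M$ from $p_0$. On the other hand,
$$\bar d(p_0,y^{i_n}p_0)\leq(1-\theta)|j_n|\ell_0(y)+o(|j_n|).$$
So for large $n$, the near approach occurs on the last part of the path. Thus there are integers $l_n$ such that $x^{-l_n}y^{i_n}$ stays in a finite subset of $Q$, while $|i_n|\to\infty$. Two of these elements coincide with different values of $i_n$. Hence a nontrivial power of $y$ lies in $\langle x\rangle Z\subset A$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
Using the free abelian group $\langle Z,y\rangle$, set
$$h(\lambda)=\frac{\ell_\lambda(y)}{\ell_0(y)},\qquad c(\lambda)=\frac{h(\lambda)+h(-\lambda)}2.$$
The function $c$ is even and $c(0)=1$. It is concave, because $\ell_\lambda(y)$ is an infimum of affine functions of $\lambda$. Hence $c\leq1$. It is nonnegative, because $\ell_\lambda(y)+\ell_\lambda(-y)\geq0$.

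Fix $x\in A$, and let $e(\lambda)=\ell_\lambda(x)-h(\lambda)\ell_0(x)$. By Lemma~\ref{lem:stable} and Proposition~\ref{pro:proportional}, we have $\sum t_ie(\lambda_i)=0$ for every convex combination with $\sum t_i\lambda_i=0$. Applied to $\lambda$ and $-\lambda$, this shows that $e$ is odd. Applied to $\lambda$, $\lambda'$ and $-(s\lambda+(1-s)\lambda')$, it shows that $e$ is affine. So $e$ is linear.

Apply the same result to $-x$, and replace $\lambda$ by $-\lambda$. This shows that $\ell_\lambda(x)-h(-\lambda)\ell_0(x)$ is also linear in $\lambda$. Averaging the two, $\ell_\lambda(x)-c(\lambda)\ell_0(x)$ is linear in $\lambda$. By homogeneity and continuity in $x$, this holds for every $x\in A_\R$. We define $L(x)\in E$ to be the vector representing this linear form.
\end{proof}

\subsection{Collapsed slices and homomorphisms}

The next argument needs the upper bound of Lemma~\ref{lem:linear}, which has no additive error, together with the compactness of $\Omega$.

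\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
Assume that $c(\lambda)=0$, and let $\rho=D_\lambda+D_{-\lambda}$. This is a continuous seminorm on $V$ which vanishes on $E$, and $\rho/2$ is balanced. By Lemma~\ref{lem:stable}, for each $p\in\cX$ we have $\rho(p-y^{\pm k}p_0)=o(k)$ as $k\to\infty$.

Fix $p\in\cX$ and a sign. Suppose that points $q_k=\gamma_{y^{\pm k}p_0,p}(s_k)$ stay at bounded $\bar d$-distance from $\Phi(p)$. Since $\bar d(y^{\pm k}p_0,p)$ grows linearly, Lemma~\ref{lem:linear} gives $1-s_k=O(1/k)$. By the same lemma,
\begin{equation}\label{eq:null}
\rho(\Phi(p)-q_k)\leq(1-s_k)\,\rho(p-y^{\pm k}p_0)\longrightarrow0.
\end{equation}

Let $N_1\subset\cX$ be the closed $M$-neighbourhood of $\cA$, and let $N_2\subset\cX$ be the closed $M'$-ball around $p_0$, both for $\bar d$. By Lemma~\ref{lem:morse}(1) and \eqref{eq:null}, $\Phi(\cX)$ is contained in the $\rho$-closure of $N_1$. By Lemma~\ref{lem:morse}(2) and \eqref{eq:null}, with the sign chosen according to the point of $N_1$, the set $\Phi(N_1)$ is contained in the $\rho$-closure of $N_2$. As $\Phi$ is $1$-Lipschitz for $\rho$, it follows that $\Phi^2(\cX)$ is contained in the $\rho$-closure of $N_2$.

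By properness, $N_2$ is contained in the $Z$-orbit of finitely many translates of $\Omega$. So $N_2$ is totally bounded for $\rho$. Hence the orbit $O=C\cdot\Phi^2(p_0)$ is totally bounded for $\rho$. Its separated completion $\widehat O$ is a compact metric space on which $C$ acts by isometries. It therefore carries a $C$-invariant probability measure $\eta$.

For $h\in C$ and $p\in O$, set
$$b_h(p)=D_\lambda(hp_0-p)-D_\lambda(p_0-p).$$
By subadditivity,
$$b_h(p)-b_h(p')\leq D_\lambda(p'-p)+D_\lambda(p-p')=\rho(p-p').$$
So $b_h$ extends continuously to $\widehat O$. We have $b_{hh'}(p)=b_h(p)+b_{h'}(h^{-1}p)$, and $b_z$ is the constant $\lambda(z)$ for $z\in Z$. Therefore $h\mapsto\int b_h\,d\eta$ is a homomorphism $C\to\R$ which extends $\lambda|_Z$.
\end{proof}

\section{Applications}\label{sec:applications}

From now on, $\Gamma$ has finite index in $\Mod(S)$ and $g\geq3$. Fix a nonseparating multicurve $a_1\cup\dots\cup a_m$, with Dehn twists $T_1,\dots,T_m$. Choose $r\geq1$ such that all $T_i^r$ lie in $\Gamma$, and let $A=\langle T_1^r,\dots,T_m^r\rangle\cong\Z^m$.

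Let $e_i=T_i/\|T_i\|\in A_\R$. For a linear form $f$ on $A_\R$, write $f_i=f(e_i)$. In these coordinates, the dual unit ball $K$ is a symmetric convex body contained in $[-1,1]^m$. The formula of Theorem~\ref{thm:B} says that $K$ is the whole cube.

\subsection{Centralizers of multitwists}

For $I\subset\{1,\dots,m\}$, let $B_I$ be the projection of $K$ to the coordinates in $I$. By the Hahn--Banach theorem, it is the dual unit ball of $E_I=\operatorname{span}(e_i)_{i\in I}$. For $\lambda\in B_I$, let $K_I(\lambda)\subset K$ be the slice over $\lambda$. Let $n_I$ be the quotient norm of $A_\R/E_I$, which is the support function of $K_I(0)$.

\begin{pro}\label{pro:slices}
Assume that $1\leq|I|\leq g-2$. There are a concave even function $c_I:B_I\to(0,1]$, with $c_I(0)=1$, and a map $L_I:A_\R\to E_I$, such that the support function of $K_I(\lambda)$ is
\begin{equation}\label{eq:support}
x\longmapsto c_I(\lambda)\,n_I(x)+\lambda(L_I(x)).
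\end{equation}
In particular,
\begin{equation}\label{eq:difference}
K_I(\lambda)-K_I(\lambda)=2c_I(\lambda)K_I(0),
\end{equation}
so every slice $K_I(\lambda)$ has dimension $m-|I|$.
\end{pro}

\begin{proof}
Let $Z=\langle T_i^r\mid i\in I\rangle$. Its centralizer $C$ consists of the elements of $\Gamma$ which preserve each $a_i$, for $i\in I$. Let $S_I$ be the complement of these curves. It is connected, and has genus $g-|I|\geq2$.

Cutting along the curves induces a homomorphism $C/Z\to\Mod(S_I)$ with finite kernel and finite index image \cite[Proposition~3.20]{FM}. A central element of the image commutes with a power of every Dehn twist, so it fixes all curves. Hence $C/Z$ has finite center. Choose $y\in C$ which is pseudo-Anosov on $S_I$. Its image in $C/Z$ is Morse \cite{Beh}, and no nontrivial power of $y$ is a multitwist. So Theorem~\ref{thm:D}(1) gives \eqref{eq:support}.

The support function of $K_I(\lambda)-K_I(\lambda)$ is $\ell_\lambda+\ell_{-\lambda}=2c_I(\lambda)n_I$. This gives \eqref{eq:difference}.

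It remains to prove that $c_I(\lambda)>0$ for $\lambda\neq0$. Otherwise, Theorem~\ref{thm:D}(2) gives a homomorphism $C\to\R$ which is nonzero on $Z$. Let $\Sigma$ be the surface with boundary obtained by cutting $S$ along the curves $a_i$, for $i\in I$. Let $H<\Mod(S)$ be the image of its pure mapping class group. Then $Z$ is central in $H$, and $H\cap C=H\cap\Gamma$ has finite index in $H$. On central elements of $H$, the transfer is multiplication by the index. So we obtain a nonzero homomorphism $H\to\R$. But $\Sigma$ has genus at least $2$, so its pure mapping class group has finite abelianization \cite[Theorem~5.1]{Kor}. This is a contradiction.
\end{proof}

When $I=\{i\}$, we have $B_I=[-1,1]$, and we write $K_i(t)$, $c_i$, $n_i$ and $L_i$. Let $F_i=K_i(1)$, which is a face of $K$. For $j\neq i$, let $J_{ij}$ be the set of values of $f_j$ on $F_i$. By \eqref{eq:difference}, it is an interval of positive length.

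\begin{lem}\label{lem:extreme}
Let $f$ be an extreme point of $F_i$. Then $f_j$ is an endpoint of $J_{ij}$, for every $j\neq i$.
\end{lem}

\begin{proof}
Write $J_{ij}=[\alpha,\alpha']$. For $t\in J_{ij}$, the maximum of the $i$-th coordinate on $K_j(t)$ is $1$. By \eqref{eq:support}, this means that
$$c_j(t)\,n_j(e_i)+t\,L_j(e_i)=1,$$
where we identify $E_{\{j\}}$ with $\R$ using $e_j$. Since $n_j(e_i)>0$, the function $c_j$ is affine on $J_{ij}$. By \eqref{eq:support} again, the whole support function of $K_j(t)$ is affine in $t\in J_{ij}$. That is,
$$K_j((1-s)\alpha+s\alpha')=(1-s)K_j(\alpha)+sK_j(\alpha')\qquad(0\leq s\leq1).$$
So no point of $K$ with $\alpha<f_j<\alpha'$ is extreme in $K$. Extreme points of the face $F_i$ are extreme in $K$, and the lemma follows.
\end{proof}

\subsection{Busemann-convex spaces}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume that $X$ is Busemann-convex, and take $m=3$. By Lemma~\ref{lem:extreme}, $F_1$ is a polygon. By \eqref{eq:difference}, so is $K_1(0)$. Hence the unit ball of the quotient norm $n_1$ is a polygon in the plane $A_\R/\R e_1$.

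Choose an edge of this polygon, and lift its endpoints to vectors of norm $1$ in $A_\R$. Each point of the segment joining the lifts has norm at most $1$, and projects to a vector of norm $1$. So this segment lies in the unit sphere, and $A_\R$ is not uniquely geodesic. By Theorem~\ref{thm:flat}, $A_\R$ embeds isometrically in $X$. This contradicts the uniqueness of geodesics in $X$.
\end{proof}

\subsection{The $\ell^1$ formula}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A nonseparating multicurve with fewer than $g-1$ components extends to one with $g-1$ components. So it is enough to treat the cases $m=g-1$ and $m=g$. We start with $m=g-1$, which is at least $3$.

\emph{Step 1: each $F_i$ is a box.} Choose an endpoint of $J_{ij}$ for each $j\neq i$. We show that $F_i$ contains the point with these coordinates, by imposing them one at a time.

Suppose that the coordinates in $I\ni i$ have been imposed, that the corresponding slice $K_I(\lambda)$ is nonempty, and that $j\notin I$. This slice is a face of $F_i$. Since $|I|\leq g-2$, Proposition~\ref{pro:slices} shows that $f_j$ is not constant on it. By Lemma~\ref{lem:extreme}, both endpoints of $J_{ij}$ occur as values of $f_j$ on the slice, so we can continue. Hence $F_i=\{1\}\times\prod_{j\neq i}J_{ij}$.

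\emph{Step 2: $K$ is the cube.} Fix $i$. By \eqref{eq:difference}, $K_i(0)$ is the box centered at $0$ with half-widths $n_i(e_j)$, for $j\neq i$. The box $F_i$ has half-widths $c_i(1)n_i(e_j)$. Let $(v_j)_{j\neq i}$ be the coordinates of its center. Comparing the support function of $F_i$ with \eqref{eq:support}, we find that $L_i(\sum_{j\neq i}x_je_j)=\sum_{j\neq i}x_jv_j$. Therefore
\begin{equation}\label{eq:box}
K_i(t)=\{t\}\times\prod_{j\neq i}\big[tv_j-c_i(t)n_i(e_j),\ tv_j+c_i(t)n_i(e_j)\big].
\end{equation}

Let $i,j,l$ be distinct, and let $t\in J_{li}$. Then $F_l\cap K_i(t)$ is the face of the box $K_i(t)$ on which $f_l$ is maximal. So the range of $f_j$ on it is the $j$-th interval in \eqref{eq:box}. Since $F_l$ is a box, this range is also $J_{lj}$, which does not depend on $t$.

As $J_{li}$ has positive length, we conclude that $v_j=0$ and that $c_i$ is constant on $J_{li}$. A concave function which is constant on an interval of positive length is maximal there, so this constant is $1$. Since $v_j=0$, formula \eqref{eq:box} shows that the maximum of $f_j$ on $K$ is $n_i(e_j)$. Thus $n_i(e_j)=1$, and $J_{lj}=[-1,1]$.

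Given $j\neq l$, we can always choose a third index $i$. So $F_l$ is a facet of the cube. As $K$ is symmetric and convex, it is the whole cube.

\emph{Step 3: the case $m=g$.} By the previous case, $B_I$ is a cube whenever $|I|\leq g-1$. In particular $J_{ij}=[-1,1]$ for all $i\neq j$. By Lemma~\ref{lem:extreme}, the extreme points of the faces $\pm F_i$ are vertices of $[-1,1]^g$.

A $2$-face of the cube is given by a set $I$ of $g-2$ coordinates and a vertex $\lambda$ of $B_I$. Its intersection with $K$ is $K_I(\lambda)$, which is a face of $F_i$ or $-F_i$ for $i\in I$. This slice has dimension $2$, so it is either the full square or a triangle spanned by three of its vertices. The difference body is a square in the first case, and a hexagon in the second. By \eqref{eq:difference}, parallel $2$-faces are therefore of the same kind.

Suppose that a vertex $w$ of the cube is not in $K$. Every $2$-face is parallel to one through $w$, so every $2$-face has exactly one vertex outside $K$. Write $w^{U}$ for the vertex obtained from $w$ by changing the signs indexed by $U$. If $U$ has one or two elements, then $w^U$ shares a $2$-face with $w$, so $w^U\in K$. The $2$-face with vertices $w^{\{3\}}$, $w^{\{1,3\}}$, $w^{\{2,3\}}$, $w^{\{1,2,3\}}$ then shows that $w^{\{1,2,3\}}\notin K$. Likewise $w^{\{1,2,4\}}\notin K$. These two vertices lie in a common $2$-face, which is a contradiction. Hence $K$ is the cube.
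\end{proof}

\subsection{Combinatorial dimension}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Take $m=g$. By Theorem~\ref{thm:B}, $A_\R$ is isometric to $(\R^g,\ell^1)$. So the second assertion follows from Theorem~\ref{thm:flat}.

For the first, we use Dress's criterion \cite[Theorem~4.1]{DL1}. Suppose that a metric space has combinatorial dimension at most $n$, and let $\iota$ be a fixed-point-free involution of a subset $U$ with $2n+2$ points. Then there is a fixed-point-free bijection $\jmath\neq\iota$ of $U$ with
$$\sum_{u\in U}d(u,\iota u)\leq\sum_{u\in U}d(u,\jmath u).$$

In $\{\pm1\}^g\subset(\R^g,\ell^1)$, the antipodal involution gives a strictly larger sum than any other bijection. This finite metric space is a limit of rescaled subsets of $A\cdot o$, and strict inequalities persist for subsets close enough to the limit. So the criterion fails in $X$ for $2n+2=2^g$. Hence the combinatorial dimension of $X$ is at least $2^{g-1}$.
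\end{proof}

\begin{thebibliography}{DuMS23}

\bibitem[ADT17]{ADT} T.~Aougab, M.~G. Durham and S.~J. Taylor. Pulling back stability with applications to $\mathrm{Out}(F_n)$ and relatively hyperbolic groups. \emph{J. Lond. Math. Soc.} 96, 2017.

\bibitem[Bas18]{Bas} G.~Basso. Fixed point theorems for metric spaces with a conical geodesic bicombing. \emph{Ergodic Theory Dynam. Systems} 38, 2018.

\bibitem[BDS11]{BDS} J.~Behrstock, C.~Dru\c{t}u and M.~Sapir. Median structures on asymptotic cones and homomorphisms into mapping class groups. \emph{Proc. Lond. Math. Soc.} 102, 2011.

\bibitem[Beh06]{Beh} J.~Behrstock. Asymptotic geometry of the mapping class group and Teichm\"uller space. \emph{Geom. Topol.} 10, 2006.

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[BMS16]{BMS} H.~Bennett, C.~Mooney and R.~Spatzier. Affine maps between CAT(0) spaces. \emph{Geom. Dedicata} 180, 2016.

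\bibitem[Boh40]{Boh} F.~Bohnenblust. An axiomatic characterization of $L_p$-spaces. \emph{Duke Math. J.} 6, 1940.

\bibitem[Bri10]{Bri} M.~R. Bridson. Semisimple actions of mapping class groups on CAT(0) spaces. In \emph{Geometry of Riemann surfaces}, London Math. Soc. Lecture Note Ser. 368, 2010.

\bibitem[Des16]{Des} D.~Descombes. Asymptotic rank of spaces with bicombings. \emph{Math. Z.} 284, 2016.

\bibitem[DL15]{DL1} D.~Descombes and U.~Lang. Convex geodesic bicombings and hyperbolicity. \emph{Geom. Dedicata} 177, 2015.

\bibitem[DL16]{DL2} D.~Descombes and U.~Lang. Flats in spaces with convex geodesic bicombings. \emph{Anal. Geom. Metr. Spaces} 4, 2016.

\bibitem[DMS10]{DMS} C.~Dru\c{t}u, S.~Mozes and M.~Sapir. Divergence in lattices in semisimple Lie groups and graphs of groups. \emph{Trans. Amer. Math. Soc.} 362, 2010.

\bibitem[DuMS23]{DuMS} M.~G. Durham, Y.~N. Minsky and A.~Sisto. Stable cubulations, bicombings, and barycenters in mapping class groups. \emph{Geom. Topol.} 27, 2023.

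\bibitem[FM12]{FM} B.~Farb and D.~Margalit. \emph{A primer on mapping class groups}. Princeton University Press, 2012.

\bibitem[Hae22]{Hae} T.~Haettel. A link condition for simplicial complexes, and CUB spaces. arXiv:2211.07857.

\bibitem[HHP23a]{HHP1} T.~Haettel, N.~Hoda and H.~Petyt. Coarse injectivity, hierarchical hyperbolicity and semihyperbolicity. \emph{Geom. Topol.} 27, 2023.

\bibitem[HHP23b]{HHP2} T.~Haettel, N.~Hoda and H.~Petyt. $\ell^p$ metrics on cell complexes. arXiv:2302.03801.

\bibitem[KL96]{KL} M.~Kapovich and B.~Leeb. Actions of discrete groups on nonpositively curved spaces. \emph{Math. Ann.} 306, 1996.

\bibitem[Kor02]{Kor} M.~Korkmaz. Low-dimensional homology groups of mapping class groups: a survey. \emph{Turkish J. Math.} 26, 2002.

\bibitem[Lan13]{Lan} U.~Lang. Injective hulls of certain discrete metric spaces and groups. \emph{J. Topol. Anal.} 5, 2013.

\end{thebibliography}

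\end{document}
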